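\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\Fun}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\env}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\tr}{\triangleright}
\newcommand{\ass}{\mathsf{a}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
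\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\St}{St}

\title{Embedding post-Lie algebras into algebras of derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jacques and Zambotti showed that $\A\otimes\D$ is a post-Lie algebra whenever $\D$ is a Lie algebra of derivations of a commutative algebra $\A$. We prove a converse in characteristic zero. Every post-Lie algebra embeds into a completion of some $\A\otimes\D$, and its Guin--Oudom Hopf algebra then acts faithfully on $\A$. For post-Lie algebras without nil ideals, and for all simple ones, we show that the completion can be dispensed with exactly when explicit identities of Amitsur--Levitzki and Capelli type hold. These identities also give the least number of derivations required. The criterion allows an extension of the ground ring, which can be avoided when finitely many derivations suffice. Examples show that neither the completion, nor the hypothesis on nil ideals, nor the extension of the ground ring can be dropped in general.
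\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks which post-Lie algebras can be built from derivations of a commutative algebra. The question comes from the work of Jacques and Zambotti \cite{JZ} on the structure group of regularity structures.

Post-Lie algebras organise the series expansions of numerical integration on manifolds \cite{ML} and of singular stochastic PDEs \cite{BK}, through the Hopf algebra given by the Guin--Oudom procedure \cite{OG,ELM}. They are usually presented either by rooted trees or, as in the multi-index approach of \cite{LOT}, by derivations. The second presentation is the more concrete one, since the Hopf algebra then acts by differential operators.

The main theorem of \cite{JZ} gives a general frame for it. If $\A$ is a commutative algebra and $\D$ is a Lie subalgebra of $\Der(\A)$, then $\A\otimes\D$ is a post-Lie algebra. The enveloping algebra of any of its subalgebras acts on $\A$ by an explicit formula. This construction has since been deformed \cite{Ja} and placed in the setting of post-Hopf algebroids \cite{BLS}.

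Less is known in the converse direction. Munthe-Kaas, Stern and Verdier \cite{MSV} showed that transitive post-Lie algebroids are locally action algebroids; there the algebra of functions is given in advance. Bokut, Chen and Zhang \cite{BCZ} settled the case of one derivation: the algebras that embed into $\A\otimes\D$ with $\dim\D=1$ are the Novikov algebras. For $n$ commuting derivations, Dzhumadil'daev \cite{Dz} found a necessary identity, and Kozybaev and Umirbaev \cite{KU} proved that no non-trivial pre-Lie identity holds for all $n$. We know of no earlier embedding criterion for abstract algebras and more than one derivation.

We prove two results. The first is that the construction of \cite{JZ} becomes universal once the tensor product is completed. Every post-Lie algebra embeds into a completed $\A\otimes\D$, and the action of \cite{JZ} extends to a faithful one, see Corollary \ref{cor:all} and Proposition \ref{prop:rep}. In finite dimension no completion is needed. This contrasts with the failure of Ado's theorem for post-associative envelopes \cite{Gu}.

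The second and main result, Theorem \ref{thm:main}, concerns $\A\otimes\D$ itself. We define the \emph{rank} of a left ideal by explicit identities. If $L$ has no non-zero nil ideal, then:
\begin{itemize}
\item $L$ embeds into $\A\otimes\D$ with $\dim\D<\infty$ if and only if $L$ has finite rank; for a pre-Lie algebra, the rank is the least possible $\dim\D$;
\item $L$ embeds into $\A\otimes_C\D$, for some commutative ground ring $C$ and some $\D$, if and only if each element generates a left ideal of finite rank.
\end{itemize}
For simple algebras the hypothesis on nil ideals is superfluous. For simple real or complex algebras of countable dimension the ring $C$ is superfluous too, see Theorem \ref{thm:simple}.

The three natural strengthenings are false. The free algebras of trees embed into no $\A\otimes_C\D$. There is a pre-Lie algebra of rank two, with a nil ideal, that does not embed. Finally, $C$ cannot always be taken to be a field. The second example shows that no criterion by identities can cover all post-Lie algebras. For those with nil ideals we obtain a morphism with nil kernel, as well as the criterion of Corollary \ref{cor:reduced}.

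Our realisation by formal vector fields is modelled on the theorem of Guillemin--Sternberg and Blattner for transitive Lie algebras \cite{GS,Bl}. In finite dimension it is a formal counterpart of the link between post-Lie algebras and affine actions \cite{BDV}. The use of density and of a large ground field comes from the work of Kaplansky and Amitsur on algebras with a polynomial identity \cite{Ro}. The use of Capelli identities to bound a dimension comes from Razmyslov's rank theorem \cite{Ra}.

The paper is organized as follows. Section \ref{sec:prelim} fixes the notation and states the results we quote. Section \ref{sec:completed} constructs the completed algebra and a realisation for each right ideal. Section \ref{sec:rank} introduces the rank and proves the embedding theorem. Section \ref{sec:examples} contains the three counterexamples.

\section{Post-Lie algebras and their multiplication operators}\label{sec:prelim}

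Throughout, $\K$ is a field of characteristic zero and commutative algebras are associative and unital.

\subsection{Post-Lie algebras, enveloping algebras}

A \emph{post-Lie algebra} is a Lie algebra $(L,[\cdot,\cdot])$ with a bilinear product $\tr$ such that
\[
x\tr[y,z]=[x\tr y,z]+[y,x\tr z],\qquad [x,y]\tr z=\ass(x,y,z)-\ass(y,x,z),
\]
where $\ass(x,y,z):=x\tr(y\tr z)-(x\tr y)\tr z$. It is \emph{pre-Lie} if the bracket is zero.

Let $\env(L)$ be the enveloping algebra of $(L,[\cdot,\cdot])$, with its cocommutative coproduct $u\mapsto\sum u^{(1)}\otimes u^{(2)}$. By \cite[\S3]{ELM}, the product $\tr$ extends to $\env(L)$ in such a way that $1\tr u=u$, $u\tr1=\varepsilon(u)1$, $\env(L)\tr L\subseteq L$ and
\begin{align}
(xu)\tr v&=x\tr(u\tr v)-(x\tr u)\tr v,\label{eq:E1}\\
u\tr(vv')&=\sum(u^{(1)}\tr v)(u^{(2)}\tr v'),\label{eq:E2}\\
(u\star v)\tr v'&=u\tr(v\tr v')\label{eq:E3}
\end{align}
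for $x\in L$ and $u,v,v'\in\env(L)$. Here $u\star v:=\sum u^{(1)}(u^{(2)}\tr v)$ is the Guin--Oudom product, which is associative with unit $1$.

\subsection{The post-Lie algebra of derivations}

Let $C$ be a commutative $\K$-algebra, called the \emph{ground ring}. Let $\A$ be a commutative $C$-algebra and $\D$ a $C$-Lie subalgebra of $\Der_C(\A)$. The notation $\A\otimes_C\D$ always refers to such data, and we write $\A\otimes\D$ when $C=\K$. The formulae
\begin{align*}
(a_1\otimes D_1)\tr(a_2\otimes D_2)&=a_1D_1(a_2)\otimes D_2,\\
[a_1\otimes D_1,a_2\otimes D_2]&=a_1a_2\otimes[D_1,D_2]
\end{align*}
make $\A\otimes_C\D$ a post-Lie algebra, with associator
\begin{equation}\label{eq:assoc}
\ass(a_1\otimes D_1,a_2\otimes D_2,a_3\otimes D_3)=a_1a_2\,D_1D_2(a_3)\otimes D_3.
\end{equation}
This is \cite[Theorem 3.1]{JZ} for $C=\K$; the proof is a computation valid over any $C$.

We say that a subspace of $\A\otimes_C\D$ is \emph{supported on $n$ derivations} if it is contained in $\sum_{i=1}^n\A\otimes D_i$ for some $D_1,\dots,D_n\in\D$.

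\subsection{Multiplication operators and ideals}

For $x,z\in L$ we set
\[
\ell_xz:=x\tr z,\qquad r_xz:=z\tr x,\qquad \ad_xz:=[x,z].
\]
Let $\Ro=\Ro(L)$ be the unital subalgebra of $\End(L)$ generated by all $r_x$ and $\ad_x$. We also set
\[
\beta_x(y):=r_{y\tr x}-r_xr_y\in\Ro,\qquad\text{so that}\qquad\beta_x(y)z=\ass(z,y,x).
\]
The post-Lie axioms give
\begin{gather}
r_{[x,y]}=\ad_xr_y-\ad_yr_x,\label{eq:R1}\\
\beta_x(y)z=\big(\beta_x(z)+r_x\ad_z\big)y,\label{eq:R2}\\
[\ell_y,r_x]=r_{y\tr x}-r_xr_y+r_x\ad_y,\qquad[\ell_y,\ad_x]=\ad_{y\tr x}.\label{eq:R3}
\end{gather}

\begin{definition}
A \emph{left ideal} of $L$ is a subspace stable under all $\ell_x$. A \emph{right ideal} is an $\Ro$-submodule. An \emph{ideal} is a subspace that is both. An ideal $I$ is \emph{nil} if the operators $r_x$ and $\ad_x$, $x\in I$, generate a nil ideal of $\Ro$. The algebra $L$ is \emph{simple} if its only ideals are $0$ and $L$, and its two operations are not both zero.
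\end{definition}

For an associative algebra, viewed as a pre-Lie algebra, nil ideals have their usual meaning. By \eqref{eq:E1} and \eqref{eq:E3}, the left ideal generated by $x\in L$ is
\[
\Lambda_x:=\env(L)\tr x.
\]

\subsection{Results on associative algebras}

Let
\[
\St_m(X_1,\dots,X_m):=\sum_{\sigma\in\mathfrak S_m}\sgn(\sigma)X_{\sigma(1)}\cdots X_{\sigma(m)},\qquad\St_0:=1.
\]
A set of operators on a vector space $S$ acts \emph{densely} if every linear map from a finite-dimensional subspace of $S$ to $S$ is induced by one of them. We use three classical results.

\begin{enumerate}
\item[(A1)] (Amitsur--Levitzki \cite{AL}.) The polynomial $\St_{2m}$ vanishes on the $k\times k$ matrices over a field if and only if $k\le m$.
\item[(A2)] (Amitsur \cite{Am}, with the density theorem \cite{Jac}.) Let $R$ be a unital algebra over an uncountable algebraically closed field $\F$, with $\dim R<|\F|$. Then the Jacobson radical of $R$ is nil. Every simple module $S$ satisfies $\End_R(S)=\F$, and every two-sided ideal of $R$ that does not annihilate $S$ acts densely on $S$.
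\item[(A3)] (Levitzki, Amitsur; see \cite[Ch.~X]{Jac} or \cite[\S1.6]{Ro}.) If a nil algebra $B$ satisfies a polynomial identity of degree $d$, then $B^d$ is contained in the sum of the nilpotent ideals of $B$.
\end{enumerate}

\section{The completed post-Lie algebra of derivations}\label{sec:completed}

\subsection{Formal vector fields}

Let $\g$ be a Lie algebra over a field $\F\supseteq\K$. The dual $\Fun(\g):=\Hom_\F(\env(\g),\F)$ is a commutative algebra for the convolution product. If $\dim\g=d$, it is isomorphic to $\F[[t_1,\dots,t_d]]$. Setting $(D_xf)(u):=f(ux)$ identifies $\g$ with a Lie subalgebra of $\Der_\F(\Fun(\g))$. Hence $\Fun(\g)\otimes_\F\g$ is a post-Lie algebra of derivations.

We identify it with the space of maps of finite rank in
\[
\V(\g):=\Hom_\F(\env(\g),\g).
\]
Then $\V(\g)$ is its completion for the topology of pointwise convergence, $\g$ being discrete.

\begin{prop}
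The formulae
\[
(X\tr Y)(u)=\sum Y\big(u^{(1)}X(u^{(2)})\big),\qquad[X,Y](u)=\sum\big[X(u^{(1)}),Y(u^{(2)})\big]
\]
define a post-Lie structure on $\V(\g)$ which extends that of $\Fun(\g)\otimes_\F\g$.
\end{prop}

\begin{proof}
For $X=f\otimes x$ and $Y=g\otimes y$ they give $fD_x(g)\otimes y$ and $fg\otimes[x,y]$. For given $X$, $Y$ and $u$, each formula involves finitely many values of $X$ and $Y$. Both operations are therefore continuous, and the axioms follow by density.
\end{proof}

\subsection{The realisation attached to a right ideal}

A right ideal $W$ of $L$ is a Lie ideal, so $L/W$ is a Lie algebra. The product $\tr$ need not descend to $L/W$. It is nevertheless realised by vector fields with values in $L/W$.

\begin{theorem}\label{thm:real}
Let $W$ be a right ideal of a post-Lie algebra $L$ over $\F$, and let $\pi:\env(L)\to\env(L/W)$ be the projection. The formula
\[
\iota_W(x)(\pi u):=\pi(u\tr x),\qquad x\in L,\ u\in\env(L),
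\]
defines a morphism of post-Lie algebras $\iota_W:L\to\V(L/W)$. The range of the map $\iota_W(x)$ is $(\Lambda_x+W)/W$.
\end{theorem}

\begin{proof}
The kernel of $\pi$ is $W\env(L)$. To see that $\iota_W$ is well defined, we show by induction on $k\ge0$ that $(wy_1\cdots y_k)\tr x\in W$ for $w\in W$ and $y_i\in L$. By \eqref{eq:E1} and \eqref{eq:E2}, this element equals
\[
w\tr\big((y_1\cdots y_k)\tr x\big)-\sum_{i=1}^k\big(y_1\cdots(w\tr y_i)\cdots y_k\big)\tr x.
\]
The first term lies in $W\tr L\subseteq W$. Each word in the sum has length $k$ and has a letter in $W$. As $W$ is a Lie ideal, such a word is a combination of words of length at most $k$ whose first letter is in $W$. The induction hypothesis applies to these.

Since $\pi$ is a morphism of bialgebras, \eqref{eq:E3} gives
\begin{align*}
\big(\iota_W(x)\tr\iota_W(y)\big)(\pi u)&=\iota_W(y)\Big(\pi\sum u^{(1)}(u^{(2)}\tr x)\Big)\\
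&=\pi\big((u\star x)\tr y\big)=\pi\big(u\tr(x\tr y)\big).
\end{align*}
So $\iota_W$ preserves $\tr$. By \eqref{eq:E2} and cocommutativity, $u\tr[x,y]=\sum[u^{(1)}\tr x,u^{(2)}\tr y]$, so it preserves the bracket. The last assertion follows from the definition of $\Lambda_x$.
\end{proof}

For $W=0$ we have $\iota_0(x)(1)=x$, whence the following.

\begin{corollary}\label{cor:all}
Every post-Lie algebra $L$ embeds into $\V(L)$. If all $\Lambda_x$ are finite-dimensional, it embeds into $\Fun(L)\otimes L$. In particular, a post-Lie algebra of finite dimension $d$ embeds into $\K[[t_1,\dots,t_d]]\otimes\D$ with $\dim\D=d$.
\end{corollary}

\subsection{Representation of the enveloping algebra}

The representation of \cite[\S3.3]{JZ} sends a word $(a_1\otimes D_1)\cdots(a_k\otimes D_k)$ to the operator $a_1\cdots a_k\,D_1\circ\dots\circ D_k$. For $X_1,\dots,X_k\in\Fun(\g)\otimes_\F\g$ this reads
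\begin{equation}\label{eq:rho}
\big(\overline\rho(X_1\cdots X_k)f\big)(u)=\sum f\big(u^{(0)}X_1(u^{(1)})\cdots X_k(u^{(k)})\big),
\end{equation}
and the right-hand side makes sense for all $X_i\in\V(\g)$.

\begin{prop}\label{prop:rep}
Let $L$ be any post-Lie algebra, identified with $\iota_0(L)$. Then \eqref{eq:rho} defines a faithful representation of $(\env(L),\star)$ on $\Fun(L)$.
\end{prop}

\begin{proof}
By \eqref{eq:E2}, formula \eqref{eq:rho} becomes $(\overline\rho(v)f)(u)=f(u\star v)$. This is a representation because $\star$ is associative. It is faithful because $(\overline\rho(v)f)(1)=f(v)$.
\end{proof}

\subsection{Assembling a family of realisations}

\begin{lemma}\label{lem:glue}
Let $L$ be a post-Lie algebra over $\K$. Let $(\g_j)$ be a non-empty family of Lie algebras over fields $\F_j\supseteq\K$, and let $\iota_j:L\to\V(\g_j)$ be morphisms. Set $I:=\bigcap_j\ker\iota_j$.
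\begin{enumerate}
\item Suppose that for each $x$ the ranks of the maps $\iota_j(x)$ have a finite bound. Then there is a morphism $\iota:L\to\A\otimes_C\D$ with kernel $I$, where $C=\prod_j\F_j$. Moreover, let $\Lambda\subseteq L$ be a subspace such that, for each $j$, the maps $\iota_j(x)$, $x\in\Lambda$, take values in a common subspace of dimension at most $n$. Then $\iota(\Lambda)$ is supported on $n$ derivations.
\item Suppose that each $\g_j$ is a subalgebra of $\F_j\otimes\mathfrak d$, for one Lie algebra $\mathfrak d$ over $\K$. Suppose also that for each $x$ there is a finite-dimensional $V\subseteq\mathfrak d$ such that every $\iota_j(x)$ takes values in $\F_j\otimes V$. Then there is a morphism $L\to\A\otimes\D$ with kernel $I$, where $\A=\prod_j\Fun(\F_j\otimes\mathfrak d)$ and $\D\cong\mathfrak d$.
\item If $\dim\g_j\le n$ for all $j$, then (2) applies with $\mathfrak d=\mathfrak{gl}_N(\K)$, for some $N$ depending only on $n$. If the $\g_j$ are also abelian, it applies with $\mathfrak d=\K^n$.
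\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\D:=\prod_j\g_j$ act componentwise on $\A:=\prod_j\Fun(\g_j)$. The canonical map $\kappa:\A\otimes_C\D\to\prod_j\V(\g_j)$ is a morphism, and we claim that it is injective.

Let $\xi=\sum_{i=1}^ma_i\otimes D_i$ be in its kernel, with $D_i=(D_{ij})_j$. For each $j$, choose $T_j\subseteq\{1,\dots,m\}$ such that $(D_{ij})_{i\in T_j}$ is a basis of the span of $D_{1j},\dots,D_{mj}$. Let $\epsilon_T\in C$ be the indicator function of $\{j:T_j=T\}$. Each $\epsilon_TD_i$ is a $C$-linear combination of the $\epsilon_TD_k$ with $k\in T$. Hence $\epsilon_T\xi=\sum_{k\in T}a'_k\otimes D_k$ with $a'_k\in\epsilon_T\A$. By linear independence, $\kappa(\epsilon_T\xi)=0$ forces all $a'_k$ to vanish. Summing over the finitely many $T$ gives $\xi=0$.

Given subspaces $V_j\subseteq\g_j$ of dimension at most $n$, choose $D_1,\dots,D_n\in\D$ whose $j$-th components span $V_j$. Every family of maps with values in the $V_j$ then lies in $\kappa(\sum_i\A\otimes D_i)$. So $\iota:=\kappa^{-1}\circ(\iota_j)_j$ is defined and has the required properties.

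(2) Consider first an inclusion $\g\subseteq\g'$ of Lie algebras. Let $B\subseteq\env(\g')$ be the span of the ordered monomials in a basis of a complement of $\g$. It is a subcoalgebra, and by the Poincar\'e--Birkhoff--Witt theorem multiplication is an isomorphism of coalgebras $B\otimes\env(\g)\to\env(\g')$. Thus $p:=\varepsilon\otimes\mathrm{id}$ is a surjective morphism $\env(\g')\to\env(\g)$ of coalgebras and of right $\env(\g)$-modules. It follows that $X\mapsto X\circ p$ is an injective morphism $\V(\g)\to\V(\g')$, and it preserves ranges.

We may therefore assume that $\g_j=\F_j\otimes\mathfrak d$. The canonical morphism $\A\otimes\mathfrak d\to\prod_j\V(\g_j)$ is injective. Its image contains $(\iota_j(x))_j$ for every $x$, by hypothesis.

(3) By Ado's theorem, a finite-dimensional Lie algebra over a field of characteristic zero embeds into some $\mathfrak{gl}_N$. For fixed $N$ and fixed dimension, this is a first-order condition on the structure constants. By the compactness theorem, $N$ can be bounded in terms of the dimension alone. The abelian case is clear.
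\end{proof}

This already gives a criterion which is valid for every post-Lie algebra.

\begin{corollary}\label{cor:reduced}
A post-Lie algebra $L$ embeds into some $\A\otimes\D$ with $\A$ reduced and $\dim\D<\infty$ if and only if there is an integer $n$ with the following property: for each $x\ne0$ there are a field $\F\supseteq\K$ and a right ideal of $\F\otimes L$, of codimension at most $n$, which does not contain $x$.
\end{corollary}

\begin{proof}
The condition is sufficient by Theorem \ref{thm:real} and Lemma \ref{lem:glue}(3). Conversely, if $\A$ is reduced, there is a morphism $\chi$ from $\A$ to a field $\F$ with $(\chi\otimes\mathrm{id})(x)\ne0$. The operators $r_y$ and $\ad_y$ are $\A$-linear, so they descend to $\F\otimes\D$. Hence the kernel of the induced map $\F\otimes L\to\F\otimes\D$ is a right ideal, of codimension at most $\dim\D$.
\end{proof}

\section{The rank and the embedding theorem}\label{sec:rank}

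\subsection{The rank of a left ideal}

A \emph{form} on $L$ is a linear combination of maps $L\to\Ro$ of the two types
\[
y\mapsto a\,\beta_x(wy)\,a',\qquad y\mapsto a\,\ad_{wy}\,a',\qquad a,a',w\in\Ro,\ x\in L.
\]
By \eqref{eq:R2} and the antisymmetry of the bracket, for every form $\phi$ and $z\in L$,
\begin{equation}\label{eq:swap}
\text{the operator }y\mapsto\phi(y)z\text{ belongs to }\Ro.
\end{equation}
For $\y=(y_1,\dots,y_e)\in L^e$, let $\Ro[\y]$ be the span of the operators
\begin{equation}\label{eq:alt}
y_{e+1}\longmapsto\sum_{\sigma\in\mathfrak S_{e+1}}\sgn(\sigma)\,\phi_1(y_{\sigma(1)})\cdots\phi_e(y_{\sigma(e)})\,w\,y_{\sigma(e+1)},
\end{equation}
where $\phi_1,\dots,\phi_e$ are forms and $w\in\Ro$. By \eqref{eq:swap} we have $\Ro[\y]\subseteq\Ro$, with equality for $e=0$.

\begin{definition}
The \emph{rank} $\rk\Lambda$ of a left ideal $\Lambda$ is the least $n\ge0$ such that
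\begin{equation}\label{eq:id}
b_0\,\St_{2(n-e)}\big(r_{x_1}b_1,\dots,r_{x_{2(n-e)}}b_{2(n-e)}\big)\,z=0
\end{equation}
for all $0\le e\le n$, all $\y\in\Lambda^e$, all $x_i,z\in\Lambda$ and all $b_i\in\Ro[\y]$. The rank is infinite if there is no such $n$.
\end{definition}

For $e=0$, \eqref{eq:id} contains the standard identity for right multiplications of \cite{Dz}. For $e=n$ it is a Capelli identity in $n+1$ elements of $\Lambda$.

The identities \eqref{eq:id} pass to smaller left ideals, and to images under surjective morphisms. They are polynomial in the elements and coefficients involved and $\K$ is infinite, so they also survive extensions of the ground field.

\begin{prop}\label{prop:nec}
Let $L$ be a sub-post-Lie algebra of $\A\otimes_C\D$. A left ideal $\Lambda$ of $L$ that is supported on $n$ derivations has rank at most $n$. In particular, every $\Lambda_x$ has finite rank.
\end{prop}

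\begin{proof}
Let $E:=\A\otimes_C\D$ and $\Lambda\subseteq N:=\sum_{i=1}^n\A\otimes D_i$. Note that $E\tr N\subseteq N$, so that the last assertion follows from the first.

Every element of $\Ro(L)$ is the restriction of an $\A$-linear endomorphism of $E$. By \eqref{eq:assoc}, for every form $\phi$ the map $(y,z)\mapsto\phi(y)z$ is the restriction of an $\A$-bilinear map. Hence, in \eqref{eq:id},
\[
b_i=\omega_i(y_1\wedge\dots\wedge y_e\wedge\,\cdot\,)
\]
for some $\A$-linear maps $\omega_i:\bigwedge_\A^{e+1}E\to E$.

Let $q:\A^n\to N$ be the obvious surjection, and choose lifts $\tilde y_k,\tilde z\in\A^n$ of $y_k,z$. Since $r_{x_i}E\subseteq N$ and $\bigwedge^{e+1}\A^n$ is free, there are $\A$-linear maps $\tilde\omega_i:\bigwedge^{e+1}\A^n\to\A^n$ such that
\[
q\circ\tilde\omega_i=r_{x_i}\circ\omega_i\circ{\textstyle\bigwedge^{e+1}}q,\qquad i\ge1.
\]
Set $\eta:=\tilde y_1\wedge\dots\wedge\tilde y_e$ and $B_i:=\tilde\omega_i(\eta\wedge\,\cdot\,)$. The left-hand side of \eqref{eq:id} is the image under $\omega_0\circ\bigwedge^{e+1}q$ of
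\[
\eta\wedge\St_{2(n-e)}(B_1,\dots,B_{2(n-e)})\,\tilde z.
\]

The coordinates of this element are polynomials with integer coefficients in those of the $\tilde y_k$, of $\tilde z$ and of the $\tilde\omega_i$. So it suffices to show that it always vanishes when $\A=\mathbb Q$. This is clear if $\eta=0$. Otherwise the $\tilde y_k$ span a subspace $Y$ of dimension $e$, which every $B_i$ annihilates. By (A1), applied to $\mathbb Q^n/Y$, the operator $\St_{2(n-e)}(B_1,\dots,B_{2(n-e)})$ takes values in $Y$, and $\eta\wedge Y=0$.
\end{proof}

\subsection{Right ideals from simple modules}

In this subsection, $L$ is a post-Lie algebra over an algebraically closed field $\F$ with $|\F|>\max(\dim L,\aleph_0)$. Thus (A2) applies to $\Ro$. We fix a simple $\Ro$-module $S$ and set
\[
W_S:=\{y\in L:\ \phi(y)S=0\text{ for every form }\phi\}.
\]
This is a right ideal, because $\phi\circ w$ is a form whenever $\phi$ is a form and $w\in\Ro$.

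\begin{lemma}\label{lem:dual}
Let $y_1,\dots,y_e\in L$ be linearly independent modulo $W_S$, and let $S_0\subseteq S$ be a finite-dimensional subspace. There are forms $\phi_1,\dots,\phi_e$ such that $\phi_i(y_k)s=\delta_{ik}s$ for all $s\in S_0$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_p$ be a basis of $S_0$. As $\phi$ runs over the forms, the tuples $(\phi(y_k)s_l)_{k,l}$ run over a submodule of $S^{ep}$. It suffices to show that this submodule is all of $S^{ep}$.

If it is not, a non-zero module map $S^{ep}\to S$ vanishes on it. Since $\End_\Ro(S)=\F$, there are scalars $c_{kl}$, not all zero, with $\sum_{k,l}c_{kl}\phi(y_k)s_l=0$ for all $\phi$. Fix $l$ and $s\in S$. By density, some $a\in\Ro$ sends $s_l$ to $s$ and the other basis vectors to $0$. Applying the relation to the form $\phi(\cdot)a$, we get $\phi(\sum_kc_{kl}y_k)s=0$. Thus $\sum_kc_{kl}y_k\in W_S$ for every $l$, a contradiction.
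\end{proof}

The right ideal $W_S$ may be too large: it equals $L$ when $L$ is an associative algebra. The next statement refines it while keeping the exact bound on dimensions.

\begin{prop}\label{prop:key}
Let $x_0\in L$ be such that $r_{x_0}S\ne0$ or $\ad_{x_0}S\ne0$. There is a right ideal $W$ with $\Lambda_{x_0}\not\subseteq W$ such that, for every left ideal $\Lambda$,
\[
\dim\,(\Lambda+W)/W\le\rk\Lambda.
\]
\end{prop}

\begin{proof}
Let $\Lambda$ denote any left ideal of finite rank $n$.

\emph{Step 1: $\dim(\Lambda+W_S)/W_S\le n$.} Suppose that $y_1,\dots,y_{n+1}\in\Lambda$ are independent modulo $W_S$. Take $s\in S\setminus\{0\}$ and forms $\phi_i$ as in Lemma \ref{lem:dual} for $S_0=\F s$. The element
\[
c:=\sum_{\sigma\in\mathfrak S_{n+1}}\sgn(\sigma)\,\phi_1(y_{\sigma(1)})\cdots\phi_{n+1}(y_{\sigma(n+1)})\in\Ro
\]
satisfies $cs=s$, so $c\ne0$. On the other hand, let $x\in L$. By \eqref{eq:swap}, $w:=\phi_{n+1}(\cdot)x$ lies in $\Ro$, so that $cx=b_0y_{n+1}$ for some $b_0\in\Ro[y_1,\dots,y_n]$. By \eqref{eq:id} with $e=n$, we get $cx=0$. Hence $c=0$, a contradiction.

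If $\Lambda_{x_0}\not\subseteq W_S$, we take $W=W_S$. From now on we assume that $\Lambda_{x_0}\subseteq W_S$.

\emph{Step 2: definition of $W$.} As $x_0\in W_S$, we have $\ad_{x_0}S=0$. So there is $v\in S$ with $r_{x_0}v\ne0$. Define
\[
\theta:W_S\to S,\qquad\theta(y):=r_yv.
\]
For $y\in W_S$, the operators $\beta_x(y)$ and $\ad_y$ annihilate $S$. The definition of $\beta_x$ and \eqref{eq:R1} then give $\theta(r_xy)=r_x\theta(y)$ and $\theta(\ad_xy)=\ad_x\theta(y)$. Thus $\theta$ is a non-zero map of $\Ro$-modules, and it is onto. Its kernel $W$ is a right ideal which does not contain $x_0$.

Let $\y=(y_1,\dots,y_e)\in\Lambda^e$ give a basis of $(\Lambda+W_S)/W_S$, so that $e\le n$. It remains to prove that $\dim\theta(\Lambda\cap W_S)\le n-e$.

\emph{Step 3: $\Ro[\y]$ acts densely on $S$.} The set $\mathcal J:=\{w\in\Ro:wL\subseteq W_S\}$ is a two-sided ideal. It contains $r_{x_0}$, because $r_{x_0}L\subseteq\Lambda_{x_0}$. By (A2) it acts densely on $S$.

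Let $f:S_1\to S$ be linear, with $S_1\subseteq S$ finite-dimensional. Choose $w\in\mathcal J$ inducing $f$, and forms $\phi_i$ as in Lemma \ref{lem:dual} for $S_0=f(S_1)$. Let $b$ be the operator \eqref{eq:alt}. Given $s\in S_1$, choose $y_{e+1}\in W_S$ with $\theta(y_{e+1})=s$. All the $wy_k$ lie in $W_S$, so
\[
bs=\theta(by_{e+1})=\sum_{\sigma\in\mathfrak S_{e+1}}\sgn(\sigma)\,\phi_1(y_{\sigma(1)})\cdots\phi_e(y_{\sigma(e)})\,\theta(wy_{\sigma(e+1)}).
\]
A term with $\sigma(e+1)\ne e+1$ has a factor $\phi_i(y_{e+1})$ and vanishes. In the other terms, $\theta(wy_{e+1})=f(s)\in S_0$, and only $\sigma=\mathrm{id}$ contributes. Hence $bs=f(s)$.

\emph{Step 4: conclusion.} Let $S_1$ be a finite-dimensional subspace of $\theta(\Lambda\cap W_S)$. An endomorphism of $S_1$ of rank one has the form
\[
s\mapsto\lambda(s)\theta(x)=r_x\big(\lambda(s)v\big),\qquad\lambda\in S_1^*,\ x\in\Lambda\cap W_S.
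\]
By Step 3, it is induced by $r_xb$ for some $b\in\Ro[\y]$. Likewise, the identity of $S_1$ is induced by some $b_0\in\Ro[\y]$. Now apply $\theta$ to \eqref{eq:id}, taking $z\in\Lambda\cap W_S$ with $\theta(z)\in S_1$. We find that $\St_{2(n-e)}$ vanishes on the endomorphisms of $S_1$ of rank one, hence on $\End(S_1)$ by multilinearity. By (A1), $\dim S_1\le n-e$.
\end{proof}

\subsection{The embedding theorem}

We return to an arbitrary field $\K$ of characteristic zero. The following converse of \cite[Theorem 3.1]{JZ} is our main result.

\begin{theorem}\label{thm:main}
Let $L$ be a post-Lie algebra without non-zero nil ideals.
\begin{enumerate}
\item $L$ embeds into some $\A\otimes_C\D$ if and only if $\rk\Lambda_x<\infty$ for all $x\in L$. In that case there is an embedding in which every left ideal of finite rank $n$ is supported on $n$ derivations. No embedding allows fewer.
\item $L$ embeds into some $\A\otimes\D$ with $\dim\D<\infty$ if and only if $\rk L<\infty$.
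\item If $L$ is pre-Lie, it embeds into some $\A\otimes\D$, with $\D$ spanned by $n$ commuting derivations, if and only if $\rk L\le n$.
\item If $L$ is pre-Lie of at most countable dimension, it embeds into some $\A\otimes\Der(\A)$ if and only if $\rk\Lambda_x<\infty$ for all $x\in L$.
\end{enumerate}
For an arbitrary post-Lie algebra, each of these rank conditions is still necessary, and it still yields a morphism of the stated kind whose kernel is a nil ideal.
\end{theorem}

\begin{proof}
All the necessity statements follow from Proposition \ref{prop:nec}.

Conversely, let $L$ be any post-Lie algebra in which all $\Lambda_x$ have finite rank. Choose an algebraically closed field $\F\supseteq\K$ with $|\F|>\max(\dim L,\aleph_0)$, and set $L_\F:=\F\otimes L$. Then $\Ro(L_\F)=\F\otimes\Ro(L)$, and its Jacobson radical $\mathcal N$ is nil by (A2).

Let $J$ be the set of $x\in L$ such that $r_x\notin\mathcal N$ or $\ad_x\notin\mathcal N$. If $J$ is empty, then $L$ is nil and the zero morphism will do. For $j\in J$, choose a simple $\Ro(L_\F)$-module on which $r_j$ or $\ad_j$ acts non-trivially. Let $W_j\subseteq L_\F$ be given by Proposition \ref{prop:key} with $x_0=j$, and set $\g_j:=L_\F/W_j$. Restricting the morphisms of Theorem \ref{thm:real} to $L$, we get morphisms $\iota_j:L\to\V(\g_j)$ with two properties:
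\begin{itemize}
\item $\iota_j(j)\ne0$;
\item for every left ideal $\Lambda$ of $L$, the maps $\iota_j(x)$, $x\in\Lambda$, take values in the image of $\F\otimes\Lambda$ in $\g_j$, which has dimension at most $\rk\Lambda$.
\end{itemize}
By the first property, the ideal $I:=\bigcap_j\ker\iota_j$ does not meet $J$. So for $x\in I$ the operators $r_x$ and $\ad_x$ lie in the nil ideal $\mathcal N\cap\Ro(L)$, and $I$ is nil.

Assertion (1) now follows from Lemma \ref{lem:glue}(1). Taking $\Lambda=L$ gives $\dim\g_j\le\rk L$, and $\g_j$ is abelian if $L$ is pre-Lie. So (2) and (3) follow from Lemma \ref{lem:glue}(3).

For (4), let $x_1,x_2,\dots$ span $L$ and set $N_k:=\sum_{i\le k}\rk\Lambda_{x_i}$. Let $\mathfrak d$ be the abelian Lie algebra with basis $D_1,D_2,\dots$. The images of the spaces $\F\otimes(\Lambda_{x_1}+\dots+\Lambda_{x_k})$ form an increasing sequence that exhausts $\g_j$, and the $k$-th one has dimension at most $N_k$. Choosing an adapted basis, we embed $\g_j$ into $\F\otimes\mathfrak d$ so that the $k$-th image lies in the span of $D_1,\dots,D_{N_k}$. Lemma \ref{lem:glue}(2) concludes the proof.
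\end{proof}

\subsection{Simple post-Lie algebras}

\begin{theorem}\label{thm:simple}
Assertions (1)--(4) of Theorem \ref{thm:main} hold for every simple post-Lie algebra $L$, and in (1) the ground ring can be taken to be a field. If moreover $\K=\mathbb R$ or $\mathbb C$ and $\dim L$ is at most countable, then $L$ embeds into some $\A\otimes\Der(\A)$ if and only if $\rk\Lambda_x<\infty$ for all $x\in L$.
\end{theorem}

\begin{proof}
Suppose that all $\Lambda_x$ have finite rank. We first show that $L$ is not nil; a related nilpotency result for differential polynomial rings is proved in \cite{BMS}. Assume that $L$ is nil. Let $\mathcal M$ be the algebra generated by $\Ro$ and all $\ell_t$. By simplicity, $\mathcal Mx=L$ for every $x\ne0$.

If $\tr$ is zero, choose $x=[y,z]\ne0$. Then $z=ax$ with $a\in\Ro$, and the nilpotent operator $\ad_ya$ fixes $x$, which is absurd.

Otherwise choose $x=z\tr y\ne0$ and $m'\in\mathcal M$ with $z=m'x$. The operator $m:=r_ym'$ fixes $x$, and we show that it is nilpotent. The algebra
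\[
B:=\sum_{y'\in\Lambda_y}r_{y'}\Ro
\]
is nil. By \eqref{eq:R3}, both $\Ro$ and $B$ are stable under the derivations $\partial_t:=[\ell_t,\cdot]$. By \eqref{eq:id} with $e=0$ and $n=\rk\Lambda_y$, the algebra $B$ satisfies the identity $\St_{2n}(X_1,\dots,X_{2n})X_{2n+1}=0$, of degree $d:=2n+1$.

Write $m=\sum_ia_iu_i$, where $a_i\in B$ and each $u_i$ is a product of at most $c$ operators $\ell_t$, with $c\ge1$ and $t$ in a finite set $T$. Call \emph{letter of order $k$} an element $\partial_{t_1}\cdots\partial_{t_k}a_i$ with $t_1,\dots,t_k\in T$. There are finitely many products of $d$ letters of total order at most $2cd$. By (A3), they all lie in an ideal $\mathcal I$ of $B$ with $\mathcal I^p=0$ for some $p$.

Now expand $m^{2pd}$ and move the $\ell_t$ to the right. Each term begins with a product of $2pd$ letters of total order at most $2pdc$. Cut this product into $2p$ blocks of $d$ letters. At least $p$ blocks have total order at most $2cd$, so the product lies in $\mathcal I^p=0$. Thus $m^{2pd}=0$, a contradiction.

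Hence Theorem \ref{thm:main} applies. By simplicity, any one of the morphisms $\iota_j$ in its proof is injective, so we may take $C=\F$. If $\K=\mathbb R$ or $\mathbb C$ and $\dim L$ is at most countable, we may take $\F=\mathbb C$. For $\K=\mathbb R$ we then apply Lemma \ref{lem:glue}(2) to the embedding of complex Lie algebras
\[
\g_j\to\mathbb C\otimes_{\mathbb R}\g_j,\qquad x\mapsto\tfrac12(1\otimes x-\mathrm i\otimes\mathrm ix).\qedhere
\]
\end{proof}

\section{Three counterexamples}\label{sec:examples}

\subsection{Rooted trees}

The completion cannot be removed from Corollary \ref{cor:all}.

\begin{prop}
No non-zero free pre-Lie algebra or free post-Lie algebra embeds into an algebra $\A\otimes_C\D$.
\end{prop}

\begin{proof}
Each of these algebras maps onto the free pre-Lie algebra $L$ on one generator $\bullet$. By Proposition \ref{prop:nec}, it suffices to show that $\Lambda_\bullet$ has infinite rank. As $\Lambda_\bullet$ is a subalgebra containing $\bullet$, it equals $L$. By \cite{CL}, $L$ has the rooted trees as a basis, and $\tau'\tr\tau$ is the sum of the graftings of $\tau'$ on the vertices of $\tau$.

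Let $x_i$ be the tree made of a root and $i$ leaves attached to it. In $r_{x_{i_1}}\cdots r_{x_{i_{2n}}}\bullet$ there is exactly one tree of the maximal height $4n$, obtained by always grafting on a leaf. On its longest path, the vertex at height $2k-2$ has $i_k$ children. So this tree determines the sequence $(i_1,\dots,i_{2n})$, and $\St_{2n}(r_{x_1},\dots,r_{x_{2n}})\bullet\ne0$. Thus \eqref{eq:id} fails for every $n$, with $e=0$.
\end{proof}

\subsection{Nil ideals}

A pre-Lie algebra of rank at most one has commuting right multiplications. It is therefore a Novikov algebra, and it embeds by \cite{BCZ}. From rank two on, the hypothesis on nil ideals cannot be removed from Theorem \ref{thm:main}. The example below is of the same kind as the associative algebras that embed into no matrix ring \cite{Ir}.

\begin{prop}\label{prop:nil}
There is a pre-Lie algebra which is a quotient of a subalgebra of some $\A\otimes\D$ with $\dim\D=2$, and so has rank at most two, but which embeds into no $\A'\otimes_C\D'$.
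\end{prop}

\begin{proof}
Take $\A=\K[\tau,t_1,t_2]$, and let $\D$ be spanned by $\partial_i=\partial/\partial t_i$, $i=1,2$. For $j\ge0$ set
\[
z_j=\tau^j\otimes\partial_1,\quad u_j=\tau^j\otimes\partial_2,\quad x_j=\tau^jt_1\otimes\partial_1,\quad y_j=\tau^jt_1\otimes\partial_2.
\]
The only non-zero products of these elements are
\[
z_i\tr x_j=z_{i+j},\quad z_i\tr y_j=u_{i+j},\quad x_i\tr x_j=x_{i+j},\quad x_i\tr y_j=y_{i+j}.
\]
They span a subalgebra, in which the $u_j$ with $j$ not a square span an ideal. Let $L$ be the quotient. In $L$, the element $u_j=r_{y_0}r_{x_1}^jz_0$ is non-zero exactly when $j$ is a square.

Suppose that $L\subseteq\A'\otimes_C\D'$, and choose $N=\sum_{i=1}^n\A'\otimes D_i$ containing $z_0$ and $x_1$. Then $r_{x_1}$ is an $\A'$-linear endomorphism of $N$. By the Cayley--Hamilton theorem, it is annihilated by a monic polynomial of degree $n$. As $r_{y_0}$ is $\A'$-linear, we get
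\[
u_{j+n}\in\A'u_j+\dots+\A'u_{j+n-1},\qquad j\ge0.
\]
There are $n$ consecutive integers which are not squares, so $u_j=0$ for all large $j$. This is a contradiction.
\end{proof}

\begin{remark}
Embeddability is therefore not inherited by quotients, and no system of identities characterises it among all post-Lie algebras. The same phenomenon has been found for Lie algebras with the bracket $ab'-ba'$ \cite{DMS}. In that setting the semiprime algebras satisfying the standard identity of degree five do embed \cite{PR}. We do not know whether Theorem \ref{thm:main} extends to all semiprime post-Lie algebras.
\end{remark}

\subsection{The ground ring}

Assertion (4) of Theorem \ref{thm:main} does not extend to post-Lie algebras, so the ring $C$ is needed in assertion (1).

\begin{prop}
There is a post-Lie algebra of countable dimension, without non-zero nil ideals, which embeds into some $\A\otimes_C\D$, but into none for which $C$ is a field.
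\end{prop}

\begin{proof}
For $j\ge2$, consider in $\mathfrak{sl}_j(\K)$ the matrices $x_j=\sum_kE_{k,k+1}$ and $y_j=E_{j1}$, and the diagonal matrix $h_j$ with $[h_j,E_{kl}]=(l-k)E_{kl}$. Let $\mathfrak p$ be the Lie subalgebra of $\prod_j\mathfrak{sl}_j$ generated by $\bigoplus_j\mathfrak{sl}_j$ and by $x=(x_j)$, $y=(y_j)$, $h=(h_j)$. Let $L:=\K c\oplus\mathfrak p$, where $c$ is central for the bracket, and set
\[
(\lambda c+p)\tr z:=\lambda[h,z],\qquad\lambda\in\K,\ p\in\mathfrak p,\ z\in L.
\]
Left multiplications are derivations, the associator is symmetric in its first two arguments, and $[L,L]\tr L=0$. So $L$ is post-Lie.

A non-zero ideal contains some $\mathfrak{sl}_j$. Indeed, if it contains $\lambda c+p$ with $p_j\ne0$ we take brackets with $\mathfrak{sl}_j$, and if it contains $c$ we use $c\tr x_j=x_j$. Since $\ad_{h_j}$ is not nilpotent, such an ideal is not nil.

The ideals $W_j:=\{p\in\mathfrak p:p_j=0\}$ have zero intersection. For $z\in L$, the left ideal $\Lambda_z$ is spanned by the $\ad_h^kz$, $k\ge0$. An iterated bracket of $x$, $y$ and $h$ projects into an eigenspace of $\ad_h$ in each $\mathfrak{sl}_j$. Hence $\dim(\Lambda_z+W_j)/W_j$ is bounded in $j$. By Theorem \ref{thm:real} and Lemma \ref{lem:glue}(1), $L$ embeds into some $\A\otimes_C\D$.

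Suppose now that $L\subseteq\A\otimes_C\D$, where $C$ is a field. Choose a finitely generated $C$-subalgebra $\A_0\subseteq\A$ and a finite-dimensional subspace $V\subseteq\D$ with $x,y,h\in\A_0\otimes_CV$. The elements $\ad_h^ky=\ell_c^ky$ lie in
\[
(\A_0\otimes_C\D)\cap(\A\otimes_CV)=\A_0\otimes_CV,
\]
which is a Noetherian $\A_0$-module. So $q(\ad_h)y=0$ for some monic $q\in\A_0[X]$.

Let $T_j:=\ad_y^2\ad_x^{2j-2}$. In $\mathfrak{sl}_i$ we have $\ad_{y_i}^2M=-2M_{1i}\,y_i$, and the $(1,i)$ entry of $\ad_{x_i}^ky_i$ is non-zero exactly when $k=2i-2$. Hence $T_jy$ is a non-zero element of $\mathfrak{sl}_j$, and $T_j\ad_h^ky=(1-j)^kT_jy$. As $T_j$ is $\A$-linear, we obtain
\[
q(1-j)\,T_jy=0,\qquad j\ge2.
\]
Now $T_jy$ is a non-zero element of the free $\A_0$-module $\A_0\otimes_C\D$. So $q(1-j)$ annihilates a non-zero element of $\A_0$, and it lies in one of the finitely many associated primes of $\A_0$. One of these primes, say $\mathfrak q$, contains $q(1-j)$ for infinitely many $j$. Then the monic polynomial $q$ has infinitely many roots in the domain $\A_0/\mathfrak q$, which is impossible.
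\end{proof}

\end{document}
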